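# Optimal rates in the graphon limit theorem for modularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janson, Lo, McDiarmid, Skeja and Skerman proved that modularity converges along cut-convergent graph sequences of positive density. We replace this by a Lipschitz bound that also covers sparse sequences, and we determine the optimal sampling rate. For every graphon of density $\rho$, the modularity of an $n$-vertex sample has expected error $O(1/\sqrt{n\rho})$. No estimator does better in the worst case. The main tool is a Rademacher inequality for colourings with no dependence on the number of colours. It also removes the factor $\log r$ from the best known sample bound for Max-$r$-Cut.

## 1. Introduction

A *$\kappa$-colouring* of a measure space is a tuple $\psi=(\psi_1,\dots,\psi_\kappa)$ of nonnegative measurable functions with sum $1$. A *partial* colouring has sum at most $1$.

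Let $W\ge0$ be a symmetric integrable kernel on a probability space $(\Omega,\mu)$. Write $k(x)=\int W(x,y)\,d\mu(y)$, and assume that $\rho=\rho_W=\int k\,d\mu$ is positive. The modularity of $W$ is
$$
\hat q^*(W)=\sup_{\kappa,\psi}\frac1\rho\iint\Big(W(x,y)-\frac{k(x)k(y)}{\rho}\Big)\langle\psi(x),\psi(y)\rangle\,d\mu(x)\,d\mu(y).
$$
We call $W$ a *graphon* if $W\le1$.

For a graph $G$, let $W_G$ be its step graphon and let $\rho_G=2e(G)/|G|^2$. Its modularity $q^*(G)$ is the same supremum for $W_G$, restricted to vertex partitions. It is $0$ if $G$ has no edges. Random rounding gives [1, §4.1]
$$
q^*(G)\le\hat q^*(W_G)\le q^*(G)+\frac{d_{\max}(G)}{2e(G)}. \tag{1}
$$

Throughout, $C$ and the constants implicit in $\lesssim$ are absolute. We do not optimise them.

### Previous results

The main theorem of Janson, Lo, McDiarmid, Skeja and Skerman [1] states that $q^*(G_n)\to\hat q^*(W)$ if $|G_n|\to\infty$, $\delta_\square(W_{G_n},W)\to0$ and $\rho_W>0$. It gives no rate. It implies that modularity can be estimated from a bounded vertex sample when the density is bounded below, as first shown by McDiarmid and Skerman [2].

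For edge sampling, [2] shows that expected average degree $O(\epsilon^{-3}\log(1/\epsilon))$ suffices for error $\epsilon$, and that $\Omega(\epsilon^{-2})$ is necessary. For constant graphons the sharp order is known: $q^*(G_{n,p})=\Theta(1/\sqrt{np})$ with high probability when $1/n<p<0.99$ [3].

For a fixed number of parts, the sampling problem was settled recently. He [6], Bender and Krauthgamer [7], and Bei and Wu [8] reduced the sample size for Max-Cut from $O(\epsilon^{-4})$ [4, 5] to the optimal $O(\epsilon^{-2})$. Bei and Wu treat all fixed alphabets. For Max-$r$-Cut, Bender and Krauthgamer obtain $O(\epsilon^{-2}\log 2r)$. These bounds grow with the number of parts, which for modularity is unrestricted.

### New results

Our first result makes the main theorem of [1] quantitative. It also extends that theorem to the normalised cut metric used for sparse graphs [9].

**Theorem 1.** For every graph $G$ with an edge, and every symmetric integrable $W\ge0$ on $[0,1]^2$ with $\rho_W>0$,
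$$
|q^*(G)-\hat q^*(W)|\le 13\,\delta_\square\Big(\frac{W_G}{\rho_G},\frac W{\rho_W}\Big)+\sup_{\mu(I)=1/|G|}\frac1{\rho_W}\int_I k .
$$
Hence $q^*(G_n)\to\hat q^*(W)$ whenever $|G_n|\to\infty$ and the normalised cut distance tends to $0$, even if $\rho_{G_n}\to0$. If $W$ is a graphon, the bound is at most $\big(26\,\delta_\square(W_G,W)+1/|G|\big)/\rho_W$.

Samples can converge very slowly in cut distance, so sharp sampling bounds need a different argument. We consider two ways of choosing points $X_1,\dots,X_n$ for a graphon $W$:

- **(i)** The $X_i$ are independent with law $\mu$.
- **(ii)** $\Omega$ is finite, $\mu$ is uniform, $W$ has zero diagonal, and the $X_i$ are drawn without replacement.

In both cases, form a graph $G$ on $[n]$ by joining each pair $i\ne i'$ independently with probability $W(X_i,X_{i'})$.

**Theorem 2 (main theorem).**

**(a)** In both models,
$$
\mathbb E\,|q^*(G)-\hat q^*(W)|\le \frac{C}{\sqrt{n\rho_W}} .
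$$

**(b)** Let $H$ be a graph with an edge. Take a uniformly random induced subgraph on $n$ vertices, and keep each of its edges independently with probability $p>0$. The resulting graph $G$ satisfies
$$
\mathbb E\,|q^*(G)-q^*(H)|\le \frac{C}{\sqrt{np\rho_H}} .
$$

**(c)** Let $1/n\le\rho\le1/4$. For every estimator of $\hat q^*(W)$ in model (i), there is a $\{0,1\}$-valued graphon of density $\rho$ on which its error is at least $1/(32\sqrt{n\rho})$ with probability greater than $1/3$.

Thus, for small $\epsilon$ and $\rho\le1/4$, estimating modularity to within $\epsilon$ with probability $2/3$ takes $\Theta(1/(\rho\epsilon^2))$ sampled vertices. Taking $n=|H|$ in (b) closes the edge-sampling gap of [2]: expected average degree $O(\epsilon^{-2})$ suffices.

The method also applies to other clustering problems. For a symmetric $N\times N$ matrix $U$ and $I\subseteq[N]$, put
$$
\operatorname{val}_\kappa(I)=\frac1{|I|^{2}}\max_\psi\sum_{i,i'\in I}U_{ii'}\langle\psi(i),\psi(i')\rangle ,
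$$
where $\psi$ ranges over the $\kappa$-colourings of $I$. If $U$ has zero diagonal, the objective is affine in each $\psi(i)$, so a partition attains the maximum.

**Theorem 3.** Suppose $U$ has zero diagonal and entries in $[-1,1]$, and let $\rho=N^{-2}\sum|U_{ii'}|$. For every $\kappa$, a uniformly random $n$-subset $I$ satisfies
$$
\mathbb E\,|\operatorname{val}_\kappa(I)-\operatorname{val}_\kappa([N])|\le C\sqrt{\rho/n}.
$$

For a weight matrix $A$ with entries in $[0,1]$, apply this with $(U,\kappa)=(A,1)$ and $(-A,r)$. It follows that $O(\epsilon^{-2})$ vertices estimate Max-$r$-Cut to within $\epsilon N^2$, uniformly in $r$. This removes the logarithm from [7]. Taking off-diagonal entries $\pm1$ and $\kappa=N$ gives the same bound for correlation clustering with any number of clusters.

The sampling upper bounds rest on the following inequality. Here and below, $\sigma_1,\sigma_2,\dots$ are independent uniform signs.

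**Theorem 4.** Let $\nu$ be a finite measure on a finite set $\Omega$, and let $A_1,\dots,A_n:\Omega\to[-1,1]$. For every $\kappa$,
$$
\mathbb E\sup_\psi\sum_{i=1}^n\sigma_i\max_{\ell\le\kappa}\int A_i\psi_\ell\,d\nu\le C\Big(\nu(\Omega)\sum_{i=1}^n\|A_i\|_{L^1(\nu)}\Big)^{1/2},
$$
where the supremum is over partial $\kappa$-colourings.

Maurer's vector-contraction inequality [10] gives this with an extra factor $\sqrt{\log2\kappa}$. Removing that factor is the main work of the paper, and is done in Section 5.

## 2. Proof of Theorem 1

We merge colours at random into two groups, an idea of Dinh and Thai [11]. Given a colouring $\psi$, let $f=\sum_\ell\sigma_\ell\psi_\ell$. Then $|f|\le1$ and $\mathbb E f(x)f(y)=\langle\psi(x),\psi(y)\rangle$.

Write $P=W/\rho_W$ and $P(f,g)=\iint P(x,y)f(x)g(y)$. The modularity score of $\psi$ is
$$
\mathbb E\big[P(f,f)-P(f,1)^2\big]. \tag{2}
$$
Let $P'=W_G/\rho_G$. For $|f|,|g|\le1$, both $P(f,g)$ and $P'(f,g)$ lie in $[-1,1]$, and they differ by at most $4\|P-P'\|_\square$. So the two scores of any colouring differ by at most $12\|P-P'\|_\square$. Since $\hat q^*$ is invariant under measure-preserving bijections,
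$$
|\hat q^*(W_G)-\hat q^*(W)|\le12\,\delta_\square(P,P').
$$

The error term in (1) is the integral of $P'$ over $I\times[0,1]$ for a set $I$ of measure $1/|G|$. It is therefore at most $\delta_\square(P,P')+\sup_{\mu(I)=1/|G|}\int_Ik/\rho_W$. This proves the inequality. The supremum tends to $0$ as $|G|\to\infty$ because $k$ is integrable.

For a graphon, $k\le1$. Also,
$$
\delta_\square(P,P')\le\frac{\delta_\square(W_G,W)+|\rho_G-\rho_W|}{\rho_W}\le\frac{2\,\delta_\square(W_G,W)}{\rho_W}.
$$
This gives the last assertion. ∎

## 3. The sampling bounds, assuming Theorem 4

The minimax comparison below follows Bender and Krauthgamer [7]. A related comparison, and the device of repeated halving, appear in [8]. For a symmetric $N\times N$ matrix $U$ and a partial $\kappa$-colouring $\psi$, put
$$
F_\psi(i)=\max_\ell\frac1N\sum_{i'}U_{ii'}\psi_\ell(i'),\qquad \operatorname{Rad}(U)=\mathbb E\sup_\psi\sum_{i=1}^N\sigma_iF_\psi(i).
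$$

**Lemma 5.** If $N/2\le n\le N$ and $I$ is a uniformly random $n$-subset of $[N]$, then
$$
\mathbb E\,|\operatorname{val}_\kappa(I)-\operatorname{val}_\kappa([N])|\le 12\operatorname{Rad}(U)/N .
$$

*Proof.* For a measure $m$ on $[N]$, let $\mathcal K(m)$ be the set of nonnegative $N\times\kappa$ matrices with row sums $m_i$. Let $Q(m)=\max_{a\in\mathcal K(m)}\langle a,Ua\rangle$, and choose $a$ attaining it. For $b\in\mathcal K(m')$ we have
$$
\langle a,Ua\rangle-\langle b,Ub\rangle=\langle a-b,U(a+b)\rangle .
$$
The minimax theorem therefore gives
$$
Q(m)-Q(m')\le\min_{b\in\mathcal K(m')}\max_{c\in\mathcal K(m+m')}\langle a-b,Uc\rangle
\le\max_{c\in\mathcal K(m+m')}\sum_i(m_i-m_i')\max_\ell(Uc)_{i\ell}.
$$
Apply this, in both orders, to the uniform probability measures $\mu_I$ and $\mu_{[N]}$. Their sum is at most $3/N$ at each point, so
$$
|\operatorname{val}_\kappa(I)-\operatorname{val}_\kappa([N])|\le3\sup_\psi\Big|\int F_\psi\,d(\mu_I-\mu_{[N]})\Big|.
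$$

Let $d=N-n$. Choose distinct indices $u_1,v_1,\dots,u_d,v_d$ uniformly, and take $I=[N]\setminus\{v_1,\dots,v_d\}$. Then
$$
\int F_\psi\,d(\mu_I-\mu_{[N]})=\frac1N\,\mathbb E\Big[\sum_{i\le d}\big(F_\psi(u_i)-F_\psi(v_i)\big)\,\Big|\,I\Big].
$$
Use Jensen's inequality, and swap each pair $u_i,v_i$ at random. This bounds the expected supremum by
$$
\frac2N\,\mathbb E\sup_\psi\Big|\sum_{i\le d}\sigma_iF_\psi(u_i)\Big|
\le\frac2N\,\mathbb E\sup_\psi\Big|\sum_{i\le N}\sigma_iF_\psi(i)\Big|
\le\frac4N\operatorname{Rad}(U).
$$
The last step uses that $\psi=0$ is allowed. ∎

**Proof of Theorem 3.** Take nested uniformly random sets of sizes $n_j=\min(2^jn,N)$, stopping at size $N$. Condition on the set of size $n_{j+1}$, and apply Lemma 5 and Theorem 4 with uniform $\nu$. The expected sum of $|U_{ii'}|$ over that set is at most $n_{j+1}^2\rho$. So the expected absolute difference between consecutive values is $O(\sqrt{\rho/n_j})$. These bounds form a geometric series. ∎

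**Proof of Theorem 2(a).** We may assume $n\rho\ge1$. In model (i) we may also assume that $\Omega$ is finite. Indeed, approximate $W$ in $L^1$ by step graphons. For fixed $n$ the law of $G$ converges in total variation, and $\hat q^*$ converges by (2).

*Vertex sampling.* Continue the sequence $X_1,X_2,\dots$, indefinitely in model (i) and until $\Omega$ is exhausted in model (ii). Put
$$
U_{ii'}=W(X_i,X_{i'})-\frac{k(X_i)k(X_{i'})}\rho,\qquad V_N=\frac1{N\rho}\sum_{i\le N}k(X_i).
$$
In both models, $\mathbb EV_N=1$ and $\operatorname{Var}V_N\le1/(N\rho)$.

For $N\ge n$, apply Theorem 4 on two copies of $[N]$:

- On the first copy, the point $i'$ has mass $1/N$, and $A_i(i')=W(X_i,X_{i'})$.
- On the second copy, it has mass $k(X_{i'})/(N\rho)$, and $A_i(i')=-k(X_i)$.

Using the same partial colouring on both copies gives
$$
\operatorname{Rad}(U|_{[N]})\lesssim(1+V_N)^{1/2}\Big(\frac1N\sum_{i,i'\le N}W(X_i,X_{i'})+N\rho V_N^2\Big)^{1/2}.
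$$
The last bracket has expectation at most $4N\rho$. By Cauchy–Schwarz, the right side has expectation $O(\sqrt{N\rho})$.

Now use exchangeability and sum Lemma 5 over doubling sample sizes, as in Theorem 3. In model (i), $\operatorname{val}_\kappa([N])$ converges to its population value, since it is a continuous function of the empirical distribution on the finite set $\Omega$. Letting $\kappa\to\infty$, and writing $\operatorname{val}=\sup_\kappa\operatorname{val}_\kappa$, we obtain
$$
\mathbb E\,\big|\operatorname{val}([n])/\rho-\hat q^*(W)\big|\lesssim(n\rho)^{-1/2}. \tag{3}
$$

*Edges and normalisation.* Let $J$ be the bilinear form of the adjacency matrix of $G$, divided by $n^2$. Let $J_0$ be the form with entries $W(X_i,X_{i'})/n^2$. Set
$$
\gamma=\frac1\rho\max_{|f|,|g|\le1}|(J-J_0)(f,g)|+\frac1{n\rho}\sum_i\Big|\frac1n\sum_{i'}W(X_i,X_{i'})-k(X_i)\Big|+|V_n-1|.
$$
We claim that $\mathbb E\gamma\lesssim(n\rho)^{-1/2}$.

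For the first term, condition on the points and use Bernstein's inequality with a union bound over the $4^n$ pairs of sign vectors. The expected maximum is
$$
\lesssim n^{-2}\Big(\Big(n\sum_{i\ne i'}W(X_i,X_{i'})\Big)^{1/2}+n\Big).
$$
For the second term, given $X_i=x$, the sum $\sum_{i'\ne i}W(x,X_{i'})$ has mean within $1$ of $nk(x)$ and variance at most $nk(x)$. For the third, use the bound on $\operatorname{Var}V_n$. Averaging proves the claim.

Suppose $\gamma\le1/2$. Put $P=J/J(1,1)$ and $L(f)=(n\rho)^{-1}\sum_ik(X_i)f_i$. We have $|J(1,1)/\rho-1|\le\gamma$. So, for $|f|\le1$,
$$
|P(f,f)-J_0(f,f)/\rho|\le2\gamma,\qquad|P(f,1)-L(f)|\le2\gamma,\qquad|L(f)|\le3/2.
$$
With $f=\sum_\ell\sigma_\ell\psi_\ell$, the objective defining $\operatorname{val}([n])/\rho$ is the average of $J_0(f,f)/\rho-L(f)^2$ over the signs. Hence (1) and (2) give
$$
|q^*(G)-\operatorname{val}([n])/\rho|\le7\gamma+2/(n\rho).
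$$
If $\gamma>1/2$, then $|q^*(G)-\hat q^*(W)|\le1\le2\gamma$. Together with (3), this proves (a). ∎

**Proof of Theorem 2(b).** We may assume $np\rho_H\ge1$. Apply model (ii) to $p$ times the adjacency matrix of $H$. Scaling does not change $\hat q^*$, and (1) gives $|\hat q^*(W_H)-q^*(H)|\le1/(|H|\rho_H)\le 1/(np\rho_H)$. ∎

## 4. Proof of Theorem 2(c)

Choose $h\le1/2$ with $h(1-h)=\rho$, so that $h\le2\rho$. Let $W_\theta$ be the disjoint union of two complete bipartite graphons. The first has sides of masses $h\theta$ and $(1-h)/2$. The second has sides of masses $h(1-\theta)$ and $(1-h)/2$. The density of $W_\theta$ is $\rho$.

Suppose colour $\ell$ occupies fractions $a_\ell,b_\ell,a'_\ell,b'_\ell$ of the four sides. Put $s_\ell=(a_\ell+b_\ell)/2$ and $s'_\ell=(a'_\ell+b'_\ell)/2$. The score is
$$
\sum_\ell\Big[\theta a_\ell b_\ell+(1-\theta)a'_\ell b'_\ell-\big(\theta s_\ell+(1-\theta)s'_\ell\big)^2\Big]\le\theta(1-\theta)\sum_\ell(s_\ell-s'_\ell)^2\le2\theta(1-\theta).
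$$
The partition into components gives equality, so $\hat q^*(W_\theta)=2\theta(1-\theta)$.

Compare $\theta=1/4$ with $\theta=1/4+\gamma$, where $\gamma=1/(8\sqrt{n\rho})$. The two modularities differ by at least $\gamma/2$. Even if the side of every sampled point is revealed, the relative entropy of the second sample law from the first is at most
$$
n\chi^2=\tfrac{16}3nh\gamma^2\le\tfrac16,
$$
where $\chi^2$ is the chi-square divergence for one point. By Pinsker's inequality, the total variation distance is less than $0.3$. So on one of the two graphons, the estimator errs by at least $\gamma/4$ with probability at least $0.35$. ∎

## 5. Proof of Theorem 4

We reveal information about an optimal colouring gradually, using $O(2^j)$ nats by time $j$. We then show that the maxima can be estimated well from what has been revealed. This is a form of chaining with mutual information [12, 13].

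The names of the colours would cost too much to reveal, so we hash them, as in heavy-hitter sketches [14]. One hash is used to select a nearly optimal colour for each $A_i$. An independent hash is used to evaluate it.

### 5.1. Reduction

By homogeneity, assume that $\nu$ is a probability measure with full support. Inner products are now in $L^2(\nu)$. Put $S=\sum_i\|A_i\|_1$.

For a partial colouring, let $\bar\psi=\kappa^{-1}\sum_\ell\psi_\ell$. Then
$$
\mathbb E\sup_\psi\sum_i\sigma_i\langle A_i,\bar\psi\rangle\le\int\mathbb E\Big|\sum_i\sigma_iA_i\Big|\,d\nu\le\sqrt S .
$$
It remains to treat $\max_\ell\langle A_i,\psi_\ell-\bar\psi\rangle$, which is nonnegative.

Take two copies of $\Omega$, each with measure $\nu/2$. Use $A_i$ and $\psi_\ell$ on the first copy, and $-A_i$ and $\bar\psi$ on the second. On both copies, give the unused mass to one new colour, whose integral against the new $A_i$ is zero. The new maximum is half the one we want, and $S$ is unchanged.

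It therefore suffices to prove the following. Assume that $\int A_i\,d\nu=0$ for all $i$. Let $\psi=\psi(\sigma)$ be any full colouring depending on the signs, and put $F_i=\max_\ell\langle A_i,\psi_\ell\rangle\ge0$. Then
$$
\mathbb E\sum_i\sigma_iF_i\lesssim\sqrt S. \tag{4}
$$

Let $a$ range over the $2n$ positive and negative parts $A_i^\pm$, and define $Tf=(\langle a,f\rangle)_a$. Order an orthonormal eigenbasis of $T^*T$ by decreasing eigenvalue. For $m\ge0$, let $P_m$ project onto the basis vectors numbered $2^m,\dots,2^{m+1}-1$, as far as these exist. Put $c_m=\|TP_m\|_{\rm op}$. Since $\operatorname{tr}T^*T\le S$,
$$
\sum_m2^mc_m^2\le2S. \tag{5}
$$

### 5.2. The observations

Give each colour $\ell$ two uniform infinite binary strings $\alpha_\ell$ and $\beta_\ell$. All these strings are independent of each other and of $\sigma$. Write $\alpha_\ell|r$ for the prefix of length $r$.

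For each *depth* $r\ge1$ there are three *sketches*. They label colour $\ell$ by $\alpha_\ell|r$, by $\beta_\ell|r$, and by the pair of these prefixes, respectively. We call the possible labels *cells*. Adding up the colours in each cell gives a colouring $\chi=(\chi_w)_w$ with at most $4^r$ cells.

We make the following construction separately for every sketch, and omit the sketch from the notation. Put $\lambda=4r$.

**Gaussian observations.** Let $P_m$ act on each $\chi_w$, and write $\|\chi\|^2=\sum_w\|\chi_w\|_2^2\le1$. Put $e_m^2=\mathbb E\|P_m\chi\|^2$, so that $\sum_me_m^2\le1$. The vector $P_m\chi$ lies in a product of copies of the range of $P_m$, one for each cell. This space has dimension $d_m\le4^r2^m$.

For $0\le m\le k$ with $e_m>0$, define an observation of level $k$ by
$$
P_m\chi+e_m2^{m-k}d_m^{-1/2}Z_{m,k},
$$
where $Z_{m,k}$ is a fresh standard Gaussian vector in that space.

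Let $\mathcal G_k$ be generated by this sketch's observations of level at most $k$. It is trivial for $k<0$. The posterior mean $\phi^k=\mathbb E[\chi\mid\mathcal G_k]$ is a colouring. Since conditional expectation minimises mean square error,
$$
\mathbb E\|P_m(\chi-\phi^k)\|^2\le e_m^2\min(1,4^{m-k}). \tag{6}
$$

**Sampling rates.** Let
$$
H_k=-\mathbb E\int\sum_w\phi^k_w\log\phi_w^k\,d\nu\in[0,r\log4].
$$
For $k\le k'$, the martingale property gives
$$
H_k-H_{k'}=\mathbb E\int\sum_w\phi_w^{k'}\log\frac{\phi_w^{k'}}{\phi_w^k}\,d\nu\ge0. \tag{7}
$$
For $j\ge0$, define the deterministic numbers
$$
v_j=\sum_{\text{sketches}}r^{-4}(H_{j-\lambda}-H_{j+\lambda}),\qquad
t_j=2^j\Big(2^{-j/2}+\sum_{k\ge0}2^{-|j-k|/2}v_k\Big)^{-1}.
$$
Telescoping gives $\sum_jv_j\lesssim\sum_rr^{-2}\lesssim1$. Consequently,
$$
t_jv_j\le2^j,\qquad t_{j+1}\ge\sqrt2\,t_j,\qquad\sum_j2^j/t_j\lesssim1. \tag{8}
$$

**Poisson observations.** Let $\Theta$ denote all the random variables introduced so far. Given $\Theta$, generate independent counts
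$$
\Pi_w(y)\sim\operatorname{Poisson}\big(\tau\,\nu(\{y\})\,\phi_w^{j+\lambda}(y)\big),\qquad\tau=t_j/r^4,
$$
for every time $j\ge0$, sketch, cell $w$ and point $y\in\Omega$.

Let $\mathcal F_j$ be generated by the $\mathcal G_{j-\lambda}$ of all sketches and by all counts up to time $j$.

**Lemma 6.** If $\hat F_{ij}$ are $\mathcal F_j$-measurable, then
$$
\mathbb E\sum_i\sigma_iF_i\lesssim\sqrt S+\sum_{j\ge0}2^{j/2}\Big(\sum_i\mathbb E(F_i-\hat F_{ij})^2\Big)^{1/2}.
$$

*Proof.* We first show that the mutual information satisfies $I(\sigma;\mathcal F_j)\lesssim2^j$.

The Gaussian observations are independent given $(\sigma,\alpha,\beta)$. By the Gaussian channel capacity bound, those in $\mathcal F_j$ contribute at most
$$
\sum_{\text{sketches}}\ \sum_{0\le m\le k\le j-\lambda}\frac{d_m}2\log(1+4^{k-m})\lesssim\sum_r4^r2^{j-4r}\lesssim2^j.
$$

For the counts at times $k\le j$, use the reference law in which each $\phi^{k+\lambda}$ is replaced by $\phi^{k-\lambda}$. This law is determined by the Gaussian observations in $\mathcal F_j$. The conditional mutual information contributed by the counts is at most the expected relative entropy of their law given $\Theta$ from the reference law. By (7), this is $\sum_{k\le j}t_kv_k\le2^{j+1}$.

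Any law of a sign vector with mean $z$ has relative entropy at least $|z|^2/2$ from the uniform law. This follows from the variational formula for relative entropy and $\mathbb Ee^{z\cdot\sigma}\le e^{|z|^2/2}$. Hence $\mathbb E\,\big|\mathbb E[\sigma\mid\mathcal F_j]\big|^2\lesssim2^j$.

Let $F=(F_i)_i$ and $F^j=\mathbb E[F\mid\mathcal F_j]$. Conditioning on $\mathcal F_{j+1}$ and applying Cauchy–Schwarz gives
$$
\mathbb E\,\sigma\cdot(F^{j+1}-F^j)\lesssim2^{j/2}\big(\mathbb E|F-F^j|^2\big)^{1/2}.
$$
Similarly, $\mathbb E\,\sigma\cdot F^0\lesssim\sqrt S$, because $|F|^2\le\sum_i\|A_i\|_1^2\le S$.

The mean square error of $F^j$ is at most that of $(\hat F_{ij})_i$. If the series in the lemma is finite, then $F^j\to F$ in $L^2$, and summing over $j$ finishes the proof. ∎

### 5.3. Two estimators for a cell

Fix a time $j$, a sketch, and $a=A_i^\pm$. Put
$$
a^{\rm lo}=\sum_{m<j-3\lambda}P_ma,\qquad a^{\rm mid}=\sum_{j-3\lambda\le m\le j+\lambda}P_ma .
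$$
We use two $\mathcal F_j$-measurable estimators of $\langle a,\chi_w\rangle$:
$$
\operatorname{raw}_w=\frac1\tau\sum_ya(y)\Pi_w(y),\qquad
\operatorname{filt}_w=\langle a^{\rm lo},\phi_w^{j-\lambda}\rangle+\frac1\tau\sum_ya^{\rm mid}(y)\Pi_w(y).
$$
The raw estimator has good tails, because $0\le a\le1$. The filtered estimator samples each spectral block at only $O(r)$ times $j$.

**Bias.** By *bias* we mean the conditional mean given $\Theta$, minus $\langle a,\chi_w\rangle$. Let $b(a,j)$ be the largest absolute bias over all cells and both estimators.

The raw bias is $\langle a,\phi^{j+\lambda}_w-\chi_w\rangle$. The filtered bias is
$$
\langle a^{\rm lo},\phi_w^{j-\lambda}-\chi_w\rangle+\langle a^{\rm mid},\phi_w^{j+\lambda}-\chi_w\rangle-\sum_{m>j+\lambda}\langle P_ma,\chi_w\rangle .
$$
Bound the maximum over cells by the Euclidean norm, and apply (6) to each block. This gives
$$
\Big(\sum_a\mathbb E\,b(a,j)^2\Big)^{1/2}\le2\sum_mc_me_m\,\omega_{m-j},\qquad
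\omega_d=\begin{cases}\min(1,2^{d-\lambda}),&d\ge-3\lambda,\\ 2^{d+\lambda},&d<-3\lambda.\end{cases}
$$
Here $\sum_{d\in\mathbb Z}2^{-d/2}\omega_d\lesssim2^{-\lambda/2}=4^{-r}$. Also, $\sum_m2^{m/2}c_me_m\le\sqrt{2S}$ by (5). Therefore the quantities
$$
B_{ij}=\sum_{\text{sketches}}2^r\big(b(A_i^+,j)+b(A_i^-,j)\big)
$$
satisfy
$$
\sum_j2^{j/2}\Big(\sum_i\mathbb EB_{ij}^2\Big)^{1/2}\lesssim\sqrt S. \tag{9}
$$

**Raw noise.** Condition on $\Theta$. Let $Z=\tau\operatorname{raw}_w$, and let $z_0$ be its mean. Since $0\le a\le1$, we have $\log\mathbb Ee^{uZ}\le z_0(e^u-1)$ for all real $u$. Combine Chernoff's bound with the inequality
$$
z\log(z/z_0)-z+z_0\ge(\sqrt z-\sqrt{z_0})^2 .
$$
This gives $\mathbb P(|\sqrt Z-\sqrt{z_0}|>s)\le2e^{-s^2}$.

Let $\eta$ be the maximum over cells of $\big|\sqrt{\operatorname{raw}_w}-\sqrt{\mathbb E[\operatorname{raw}_w\mid\Theta]}\big|$. Then
$$
\mathbb P(\eta>s\mid\Theta)\le2\cdot4^re^{-\tau s^2},\qquad
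|\operatorname{raw}_w-\langle a,\chi_w\rangle|\le2\eta\sqrt{\langle a,\chi_w\rangle}+2\eta^2+2b(a,j). \tag{10}
$$

### 5.4. Reduction to one function

Fix $i$ with $D=\|A_i\|_1>0$. From now on use the normalised quantities
$$
f_\ell=\frac{\langle A_i,\psi_\ell\rangle}D,\quad h_\ell=\frac{\langle|A_i|,\psi_\ell\rangle}D,\quad f^*=\max_\ell f_\ell,\quad B_j=\frac{B_{ij}}D,\quad\delta_j=(t_jD)^{-1/2}.
$$
Thus $|f_\ell|\le h_\ell$, $\sum h_\ell=1$, $\sum f_\ell=0$ and $0\le f^*\le1$. By (8), $\delta_{j+1}\le2^{-1/4}\delta_j$.

Call a sequence of random variables $Y_j$ *acceptable* if
$$
\mathbb EY_j^2\lesssim\mathbb EB_j^2+\delta_j^2x_j\qquad\text{for some numbers }x_j\ge0\text{ with }\sum_jx_j\lesssim1 .
$$
A sum of boundedly many acceptable sequences is acceptable.

**Proposition 7.** There are $\mathcal F_j$-measurable $\hat f_j$ such that $f^*-\hat f_j$ is acceptable.

This implies (4). Apply the proposition for each $i$, writing $x_{ij}$ for the resulting numbers, and take $\hat F_{ij}=D\hat f_j$ in Lemma 6. The bias terms contribute $O(\sqrt S)$ by (9). By (8), the other terms contribute at most a constant times
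$$
\sum_j\Big(\frac{2^j}{t_j}\sum_i\|A_i\|_1x_{ij}\Big)^{1/2}\le\Big(\sum_j\frac{2^j}{t_j}\Big)^{1/2}\Big(\sum_{i,j}\|A_i\|_1x_{ij}\Big)^{1/2}\lesssim\sqrt S .
$$

It remains to prove Proposition 7. We often omit the index $j$.

For a cell $w$, let $f_w$ and $h_w$ be the sums of $f_\ell$ and $h_\ell$ over its colours. Let $\tilde f_w$ and $\tilde h_w$ be the difference and the sum of the raw estimators for $A_i^\pm$, divided by $D$. Let $\check f_w$ be the difference of the filtered estimators, divided by $D$.

Put $\Lambda_j=1+\sup\sqrt{t_j}\,\eta/r^3$, where the supremum is over all sketches and both parts $A_i^\pm$ at time $j$. By (10) and a union bound,
$$
\mathbb P(\Lambda_j>s\mid\Theta)\lesssim e^{-s}. \tag{11}
$$
Also by (10), every cell of depth $r$ satisfies
$$
|\tilde f_w-f_w|,\ |\tilde h_w-h_w|\le4\Lambda^2r^6\big(\delta\sqrt{h_w}+\delta^2\big)+2^{1-r}B. \tag{12}
$$

### 5.5. The estimator

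Fix a sufficiently small absolute constant $\delta_*>0$. When $\delta_j>\delta_*$, put $\hat f_j=0$. These errors are acceptable, since the sum of $\delta_j^{-2}$ over such $j$ is bounded. From now on assume $\delta\le\delta_*$.

**Identifying the large colours.** Put $R=\lceil10\log_2(1/\delta)\rceil$ and
$$
\Gamma=\sum_{\ell\ne\ell'}h_\ell h_{\ell'}\,\mathbf 1\{\alpha_\ell|R=\alpha_{\ell'}|R\ \text{ or }\ \beta_\ell|R=\beta_{\ell'}|R\}.
$$
Let $\mathcal E$ be the event that $\Lambda\le\delta^{-1/8}$, $B\le1$ and $\Gamma\le\delta^4$. Since $\mathbb E\Gamma\le2\delta^{10}$, (11) and Markov's inequality give
$$
\mathbb P(\mathcal E^c)\lesssim\delta^4+\mathbb EB^2 .
$$
So $\mathbf 1_{\mathcal E^c}$ is acceptable.

Call a colour with the largest $h_\ell$ in a cell its *leader*, breaking ties by index. Let $h_w^*$ be that largest weight, or $0$ for an empty cell. For every cell of depth $R$, in any of the three sketches,
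$$
(h_w-h_w^*)^2\le h_w^2-\sum_{\ell\in w}h_\ell^2\le\Gamma .
$$
Together with (12), this shows that on $\mathcal E$, if $\delta_*$ is small enough,
$$
h_w-h_w^*\le\delta^2,\qquad|\tilde h_w-h_w^*|\le(h_w^*+\delta)/10 . \tag{13}
$$

Let $\mathcal L$ be the set of leaders of the depth-$R$ $\alpha$-cells with $\tilde h_w\ge\delta$. For $\ell\in\mathcal L$, put
$$
r_\ell=\big\lceil2\log_2(4/\tilde h_{\alpha_\ell|R})\big\rceil ,
$$
truncated to $[1,R]$. On $\mathcal E$, (13) has three consequences.

1. The set $\mathcal L$ contains every colour with $h_\ell\ge2\delta$, and each member has $h_\ell\ge0.8\delta$.
2. For $\ell\in\mathcal L$ we have $|\tilde h_{\alpha_\ell|R}-h_\ell|\le h_\ell/4$. So no truncation occurs, and $h_\ell^2/64\le2^{-r_\ell}\le h_\ell^2$.
3. For $\ell\in\mathcal L$, the string $\beta_\ell|R$ is the unique $w'$ maximising $\tilde h_{(\alpha_\ell|R,\,w')}$ in the joint sketch.

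Thus, on $\mathcal E$, the counts determine $\alpha_\ell|R$, $\beta_\ell|R$ and $r_\ell$ for all members of $\mathcal L$.

**Selecting and evaluating.** Write $\overline w$ for the string $w$ with its last bit flipped. Using the $\alpha$-sketches and the $\beta$-sketches respectively, define
$$
g_\ell=\tilde f_{\alpha_\ell|r_\ell}-\sum_{r_\ell<r\le R}\tilde f_{\overline{\alpha_\ell|r}},\qquad
g'_\ell=-\sum_{r=1}^R\check f_{\overline{\beta_\ell|r}} .
$$
With exact cell values, these expressions telescope to $f_{\alpha_\ell|R}$ and $f_{\beta_\ell|R}$; the second uses $\sum f_\ell=0$. On $\mathcal E$, both values are within $\delta^2$ of $f_\ell$ for $\ell\in\mathcal L$.

We select with polynomial weights, of the kind used in bandit algorithms [15]. If $\mathcal L\ne\emptyset$, choose the unique $\theta$ for which
$$
p_\ell=\delta^{-4}(g_\ell-\theta)_+^4\qquad(\ell\in\mathcal L)
$$
sum to $1$. Put $p_\ell=0$ outside $\mathcal L$.

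On $\mathcal E$, our estimate $\hat f$ is $\sum p_\ell g'_\ell$ clipped to $[0,1]$. To define it everywhere as an $\mathcal F_j$-measurable variable, run the same computation on the $\alpha$-cells with $\tilde h_w\ge\delta$. Decode their $\beta$-labels as in item 3, breaking ties lexicographically. Then
$$
|f^*-\hat f|\le\mathbf 1_{\mathcal E^c}+\mathbf 1_{\mathcal E}\sum_\ell p_\ell|g'_\ell-f_\ell|+\mathbf 1_{\mathcal E}\operatorname{reg},
\qquad\operatorname{reg}=f^*-\Big(\sum_\ell p_\ell f_\ell\Big)_+ . \tag{14}
$$
We show that the last two terms are acceptable.

### 5.6. The evaluation error

The formula for $g'_\ell$ makes sense for every colour. Let $\zeta_\ell=g'_\ell-\mathbb E[g'_\ell\mid\Theta]$. On $\mathcal E$, for $\ell\in\mathcal L$,
$$
|g'_\ell-f_\ell|\le\delta^2+B+|\zeta_\ell| .
$$

Consider the $\beta$-sketch of depth $r$. The laws of $\chi$ and of the Gaussian noise are invariant under permutations of its cells. By Bayes' formula, the posterior-mean map commutes with these permutations. Hence
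$$
\mathbb E\big[\mathbf 1\{\beta_\ell|r=w\}\,\phi^{j+\lambda}_{w'}(y)\,\big|\,\psi\big]
$$
takes the same value on all $2^r(2^r-1)$ pairs $w\ne w'$. These values sum to at most $1$, so
$$
\mathbb E\big[\phi^{j+\lambda}_{\overline{\beta_\ell|r}}(y)\,\big|\,\psi\big]\le\frac1{2^r-1}.
$$
The counts are independent given $\Theta$. Summing their variances gives, for every $\ell$,
$$
\mathbb E[\zeta_\ell^2\mid\psi]\le\delta_j^2x_j,\qquad
x_j=\sum_{r\ge1}\frac{r^4}{2^r-1}\sum_{j-12r\le m\le j+4r}\frac{\|P_mA_i\|_2^2}D .
$$
For fixed $r$ and $m$, at most $16r+1$ values of $j$ occur. Since $\|A_i\|_2^2\le D$, we get $\sum_jx_j\lesssim1$.

Given $\psi$, the weights $p$ depend only on the $\alpha$-sketches and their observations. They are therefore conditionally independent of $\zeta$, and
$$
\mathbb E\Big(\sum_\ell p_\ell|\zeta_\ell|\Big)^2\le\mathbb E\sum_\ell p_\ell\zeta_\ell^2\le\delta_j^2x_j .
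$$
So the middle term of (14) is acceptable.

### 5.7. The selection error

**An error profile independent of time.** Let $z_{\ell r}$ be the total $h$-weight of the colours other than $\ell$ that share the first $r-1$ bits of $\alpha_\ell$. Then $0\le z_{\ell r}\le1$ and $\mathbb E[z_{\ell r}\mid\psi]\le2^{1-r}$. Define
$$
\xi_\ell=h_\ell^{1/3}+\sum_{r\ge1:\ 2^{-r}\le h_\ell^2}r^6\sqrt{z_{\ell r}},\qquad\Xi=1+\Big(\sum_\ell\xi_\ell^4\Big)^{1/4}.
$$
These depend only on $(\psi,\alpha)$, and not on $j$.

Put $Y_r=\sum_{\ell:\,h_\ell^2\ge2^{-r}}z_{\ell r}^2$. This sum has at most $2^{r/2}$ terms, so $Y_r\le2^{r/2}$ and $\mathbb EY_r\le2^{1-r/2}$. Hence $\mathbb EY_r^{3/2}\le2^{1-r/4}$. Since $\Xi\le2+\sum_rr^6Y_r^{1/4}$, Minkowski's inequality gives
$$
\mathbb E\,\Xi^6\lesssim1. \tag{15}
$$

Work on $\mathcal E$, and let $\ell\in\mathcal L$. The first cell used in $g_\ell$ has weight at most $h_\ell+z_{\ell r_\ell}$. The cell used at depth $r>r_\ell$ has weight at most $z_{\ell r}$. By items 1 and 2, we have $r_\ell^6\sqrt{h_\ell}+R^7\delta\lesssim h_\ell^{1/3}$. Summing (12) therefore gives
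$$
|g_\ell-f_\ell|\le C\Lambda^2\delta\,\xi_\ell+4h_\ell B. \tag{16}
$$

Write $\Delta_\ell=f^*-f_\ell$. We always have $0\le\operatorname{reg}\le f^*$. If $f^*\ge2\delta$, then an optimal colour $\ell^*$ lies in $\mathcal L$, and $\theta\ge g_{\ell^*}-\delta$. In that case,
$$
\operatorname{reg}^2\le\sum_\ell p_\ell\Delta_\ell^2,\qquad
\Delta_\ell\le\delta+2\max_{\ell'\in\mathcal L}|g_{\ell'}-f_{\ell'}|\quad\text{whenever }p_\ell>0. \tag{17}
$$

**Large bias.** Suppose $B>\Lambda^2\Xi\delta$. If $f^*<2\delta$, then $\operatorname{reg}\le2B$. Otherwise, (16) and (17) give $\operatorname{reg}\lesssim B$. This part of the error is acceptable.

**Small bias.** Let $\mathcal E'=\mathcal E\cap\{B\le\Lambda^2\Xi\delta\}$. Put $\pi_\ell=(\xi_\ell/\Xi+h_\ell)/2$, so that $\sum\pi_\ell^4\le1$. On $\mathcal E'$, (16) gives
$$
|g_\ell-f_\ell|\le K\delta\pi_\ell\quad(\ell\in\mathcal L),\qquad\text{where }K=C\Lambda^2\Xi\ge1 .
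$$

Summing over all colours, define
$$
N(u)=\sum_\ell(u-\Delta_\ell)_+^4,\qquad M(u)=\sum_\ell(u-\Delta_\ell)_+^4\Delta_\ell^2 .
$$
For $s>0$, let $u(s)>0$ solve $N(u(s))=s^4$, and put
$$
\Phi(s)=M(u(s))+s^4\Big((f^*)^2\,\mathbf 1\{f^*\le2s\}+\sum_\ell\pi_\ell^4\Delta_\ell^2\,\mathbf 1\{\Delta_\ell\le2s\}\Big).
$$
The function $\Phi$ is nondecreasing and depends only on $(\psi,\alpha)$. We claim that on $\mathcal E'$,
$$
\operatorname{reg}^2\le8\delta^{-4}\Phi(s),\qquad\text{where }s=2K\delta. \tag{18}
$$

If $f^*\le2s$, this follows from $\operatorname{reg}\le f^*$. Otherwise, every colour with $\Delta_\ell\le s$ has $h_\ell\ge f_\ell>s\ge2\delta$, and so lies in $\mathcal L$. Put $u=f^*-\theta$. By Minkowski's inequality,
$$
\Big(\sum_{\ell\in\mathcal L}(u-\Delta_\ell)_+^4\Big)^{1/4}\le\delta+K\delta\le s .
$$
The term $\ell^*$ shows that $u\le s$. So colours outside $\mathcal L$ contribute nothing to $N(u)$, and hence $u\le u(s)$. Moreover,
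$$
p_\ell\le8\delta^{-4}(u-\Delta_\ell)_+^4+8K^4\pi_\ell^4 .
$$
By (17), $p_\ell>0$ implies $\Delta_\ell\le2s$. Substituting these facts into the first inequality of (17) proves (18).

**Summing over time.** We next show that
$$
\int_0^\infty\Phi(s)s^{-7}\,ds\le5. \tag{19}
$$
The two indicator terms contribute at most $2$ each. By Tonelli's theorem, the term $M(u(s))$ contributes $\frac16\int_0^\infty M'(u)N(u)^{-3/2}\,du$. Now
$$
M'(u)\le4u\sum_\ell(u-\Delta_\ell)_+^3\Delta_\ell=u\big(uN'(u)-4N(u)\big),
$$
and therefore
$$
M'(u)N(u)^{-3/2}\le-2\,\frac{d}{du}\frac{u^2}{\sqrt{N(u)}} .
$$
Some $\Delta_\ell$ is zero, so $0\le u^2/\sqrt{N(u)}\le1$. This term thus contributes at most $1/3$, proving (19).

For any $c>0$, the intervals $[c\delta_j,2^{1/4}c\delta_j)$ are disjoint. Monotonicity of $\Phi$ and (19) give
$$
\sum_j\delta_j^{-6}\Phi(c\delta_j)\lesssim c^6 .
$$
Split according to the value $k$ of $\lceil\Lambda_j\rceil$, and use (11) and (18). We obtain
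$$
\sum_j\delta_j^{-2}\,\mathbb E\big[\operatorname{reg}_j^2\mathbf 1_{\mathcal E'_j}\,\big|\,\psi,\alpha\big]
\lesssim\sum_{k\ge1}e^{-k}\sum_j\delta_j^{-6}\Phi(Ck^2\Xi\delta_j)\lesssim\Xi^6 .
$$
By (15), the expectation is bounded by an absolute constant. So the last term of (14) is acceptable.

This proves Proposition 7, and with it (4) and Theorem 4. ∎
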